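# Horizontal gene transfer does not erase the tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add duplication, horizontal transfer and homologous replacement to the infinitely many genes model. We prove that the expected squared distance between gene-content vectors is exactly a tree metric on the clonal genealogy, at all rates and with arbitrary unobserved donors. Below an explicit threshold, O(log n) genes suffice to recover a tree with n leaves. Above it polynomially many suffice, and for two-state data the threshold and exponent are sharp. We also prove that the unrooted species tree is identifiable from rooted gene-tree topologies for any number of taxa and arbitrary branch-specific transfer rates.

## 1. The question and previous results

Baumdicker, Hess and Pfaffelhuber [1] model bacterial genomes by gene gain and loss along a genealogy. Their strongest assumption excludes transfer between individuals, and they also list recombination and duplication as missing. With transfer, every gene has its own tree. The basic question, for cells as for species, is then whether the genomes still determine the genealogy.

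The best previous results that I know are the following.

- **Without transfer between lineages**, gene content gives additive distances under gain and loss [3] and under duplication and loss [4]. The species tree is identifiable from gene trees under duplication and loss [5].
- **For gene content with transfer**, Baumdicker and Pfaffelhuber [2] compute moments averaged over the genealogy.
- **For gene trees with few transfers**, Roch and Snir [6] recover the tree when each gene undergoes O(n/log n) transfers. Daskalakis and Roch [7] allow a sufficiently small constant rate per edge, using O(log n) genes.
- **At high rates**, majority vote on triples is inconsistent [8], and polynomially many genes can be necessary [7]. Daskalakis and Roch had no provably correct method in this regime, even with infinitely many genes. They called identifiability "an outstanding open problem in this area". Recent work proves generic identifiability for three taxa [9] and generic distinguishability results for a simplified transfer model [10].

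This paper removes the restriction to small rates. Theorem 1 gives identifiability from gene content under simultaneous gain, loss, duplication and transfer. Theorem 2 determines how much data is needed. Theorem 3 solves the identifiability problem in the model of [7] for rooted gene trees, and for unrooted gene trees when contemporaneous rates are equal. Section 6 lists what remains open.

## 2. Models and results

Time runs forward over $[0,T]$. A *history* consists of finitely many lineages, which at finitely many times split in two or die. We sample $n\ge4$ lineages that are alive at time $T$ and have a common ancestor. They span a rooted binary tree $S$, whose vertices $v$ have times $t_v$. Write $S^\circ$ for its unrooted topology. Lineages outside $S$, whether extinct or unsampled, are *ghosts*.

At time $t$, donors are drawn from a probability vector $\pi(t)$ on all living lineages, including ghosts. The history and $\pi$ are arbitrary, deterministic and unknown. A random neutral history, such as a Moran population with its Kingman genealogy, is handled by conditioning on it.

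**The genome model.** Let $X_x^j(t)$ be the number of copies of gene family $j$ in lineage $x$, and put $\bar X^j=\sum_y\pi_yX_y^j$. Genomes are inherited at splits. They are empty at time 0, which may be arbitrarily remote. Each lineage $x$ undergoes the following events, independently for different families.

| Event | Effect | Rate |
|---|---|---|
| gain | a new family appears in one copy | $\theta>0$ |
| loss | $X_x^j\to X_x^j-1$ | $\rho X_x^j$ |
| duplication | $X_x^j\to X_x^j+1$ | $\delta X_x^j$ |
| additive transfer | $X_x^j\to X_x^j+1$ | $\tau\bar X^j$ |
| replacement from $y$ | $X_x^j\to X_y^j$ | $\lambda\pi_y$ |

The case $\delta=\tau=\lambda=0$ is the gain and loss mechanism of [1]. Put $\kappa=\rho-\delta+\lambda$ and $m=\theta$. The expected genome size is proportional to $m$.

**The site model.** There are $m$ independent, identically distributed sites $X^j$, with states in $\{0,1\}$ and any initial law. A site changes from 0 to 1 at rate $\alpha>0$ and back at rate $\beta>0$. It is replaced from $y$ at rate $\lambda\pi_y$. Put $\kappa=\alpha+\beta+\lambda$.

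In both models, define for sampled lineages $x,y$
$$D(x,y)=\sum_j\big(X_x^j(T)-X_y^j(T)\big)^2 .$$

**Theorem 1.** *In either model, for every history and all rates, there are numbers $\ell_e>0$, indexed by the edges of $S$, such that*
$$\mathbb E\,D(x,y)=m\sum_{e\text{ on the path from }x\text{ to }y}\ell_e .$$
*Hence $S^\circ$ is identifiable without knowledge of the rates, the ghosts or $\pi$. Neighbor joining applied to $D$ returns $S^\circ$ with probability tending to one as $m\to\infty$.*

For the next result, fix $0<f\le g$ and all rates other than $\theta$. In the genome model assume $\delta+\tau<\rho$, which is the condition for the expected genome size to stay bounded. The rate $\lambda$ is unrestricted. Set
$$q=\tfrac12e^{2\kappa g},\qquad
V_n=\begin{cases}1,&q<1,\\ \log n,&q=1,\\ n^{\log_2q},&q>1.\end{cases}$$
Positive constants $c,C,K$ depend only on $f$, $g$ and the fixed rates.

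**Theorem 2.**

*(a) There is a polynomial-time algorithm, using no knowledge of the rates, with the following property. In either model, for every history in which the edges of $S$ have durations in $[f,g]$, it recovers $S^\circ$ with probability at least $1-\varepsilon$ whenever*
$$m\ge C\,V_n^2\log(n/\varepsilon).$$

*(b) Take the site model with $\alpha=\beta$ and uniform donors, and let $n$ be a power of two. Any method that succeeds with probability at least $3/4$ on all such histories needs $m\ge c\log n$. If $q>1$, it needs $m\ge cV_n^2$.*

The transition thus occurs at the Kesten–Stigum value $\kappa g=\frac12\log2$.

**The gene-tree model** [7]. Here there are no ghosts, and each lineage carries one copy of a gene. An *epoch* is a maximal time interval without speciation. Simultaneous speciations are allowed. In each epoch, each lineage receives transfers at its own positive rate. A transfer replaces the recipient's copy by that of a uniformly chosen other lineage. We observe only the topology of the genealogy of the $n$ final copies.

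This includes the edge-specific rates of [7], since a transfer from a lineage to itself has no effect.

**Theorem 3.**

*(a) For every $n\ge4$ and all positive rates, the law of the rooted gene-tree topology determines $S^\circ$. For every epoch with at least five lineages, it also determines the clades of those lineages and the expected number of transfers into each.*

*(b) In the submodel where contemporaneous lineages have equal rates, the law of the unrooted gene-tree topology determines $S^\circ$.*

*(c) In (a), the root of $S$ is in general not identifiable.*

Parts (a) and (b) hold at every parameter value, with no genericity assumption.

## 3. Proof of Theorem 1

Transfer makes different branches dependent. However, its mean input is the same in all contemporaneous lineages, so it cancels from differences.

A *linear character* is a real, piecewise constant process $X_x(t)$, inherited at splits and adapted to a common filtration, with two properties.

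1. Distinct lineages never jump at the same time.
2. There is a process $Z$, the same for all lineages, such that along every line of descent
$$M_x(t)=X_x(t)-X_x(0)+\int_0^t\big(\kappa X_x(s)-Z(s)\big)\,ds$$
is a square-integrable martingale.

The process $Z$ may depend on the entire population, including the ancestors of the sample.

A single site is a linear character, with $Z=\alpha+\lambda\sum_y\pi_yX_y$.

In the genome model, give each family an independent fair sign $\epsilon_j$ at its birth, and put $X_x=\sum_j\epsilon_jX_x^j$. Gains now have mean zero, so the drift of $X_x$ is
$$-(\rho-\delta+\lambda)X_x+(\tau+\lambda)\sum_y\pi_yX_y .$$
All moments are finite, because the number of families is Poisson and the largest copy number of a family is dominated by a Yule process. So this *signed genome* is a linear character. Averaging over the signs gives $\mathbb E(X_x(T)-X_y(T))^2=\mathbb E D(x,y)$.

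Put $a(t)=e^{-\kappa(T-t)}$. For an edge $e$ of $S$, let $\xi_e=\int_e a(t)\,dM(t)$, integrated over the time span of $e$ along its lineage.

**Lemma 4.** *For a linear character there is a random variable $X_\circ$ such that, for every leaf $x$,*
$$X_x(T)=X_\circ+\sum_{e\text{ above }x}\xi_e. \tag{1}$$
*The $\xi_e$ are orthogonal, and $\mathbb E\xi_e^2=\mathbb E\sum_{\text{jumps on }e}a(t)^2(\Delta X(t))^2$.*

*Proof.* Integration by parts gives $d(aX_x)=aZ\,dt+a\,dM_x$. Integrate from the root of $S$ to $x$. The initial term and the integral of $aZ$ do not depend on $x$, which proves (1).

Each $\xi_e$ is the final value of a square-integrable martingale of finite variation, whose jumps are $a(t)\Delta X(t)$ on $e$. The martingales of two different edges have no common jump, so their quadratic covariation is zero. Both remaining claims follow. ∎

By the lemma, $\mathbb E(X_x(T)-X_y(T))^2$ is the sum of $\mathbb E\xi_e^2$ over the path from $x$ to $y$. Each term is positive, because gains or mutations occur on every edge with positive probability.

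The quantity $D$ is either a sum of $m$ i.i.d. terms or a Poisson sum with intensity proportional to $m$. Hence $\mathbb ED/m$ does not depend on $m$, and $D/m$ converges to it in probability. A tree metric with positive edge lengths determines its unrooted tree. Neighbor joining returns that tree whenever all input errors are less than half the shortest edge length [11]. This proves Theorem 1. ∎

**Remarks.** Lemma 4 is an analogue, in the presence of transfer, of the additivity of $f_2$-statistics under pure drift [12]. Its proof also allows a deterministic time-dependent $\kappa$, with $a(t)=\exp(-\int_t^T\kappa)$.

Sums of tree metrics on $S$ are tree metrics on $S$. The tree-metric property therefore survives rate variation among families and linkage between sites.

Under Jukes–Cantor substitution, the indicator of each nucleotide follows the site model. So the expected uncorrected Hamming distance is additive on the clonal tree at every recombination rate, although its edge lengths are distorted. This agrees with the simulation finding of Hedge and Wilson [13] that bacterial tree topologies are robust to recombination while branch lengths are not.

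## 4. Proof of Theorem 2

We average over subtrees already reconstructed, an idea used without transfer by Mossel [14] and Roch [15]. Their Markov property on the tree fails here, and (1) takes its place. Throughout this section $\kappa>0$.

### 4.1 Moment bounds

Let $J_e$ be the sum of the squared jumps of a character on the edge $e$.

**Lemma 5.** *For a site, and for a signed genome with $\theta\in[1,2]$, we have $\mathbb EJ_e\ge1/K$ and $\|J_e\|_2\le K$, uniformly over histories and edges.*

*Proof.* A site jumps by $\pm1$, at a rate between $\min(\alpha,\beta)$ and $\kappa$. This settles the first case.

For a genome, gains contribute to $J_e$ a Poisson variable with mean in $[f,2g]$. It remains to bound the other jumps from above.

The family trajectories form a Poisson process, with intensity measure $\nu$, say. In the rest of this proof, $X_x$ denotes the copy number of one family. Put $h_{x,p}(t)=\int X_x(t)^p\,d\nu$ and $u_p=\sup_{x,t}h_{x,p}(t)$, which is finite for each history. Hölder's inequality gives $\int X_yX_x^{i-1}d\nu\le u_i$. Applying the generator to $X_x^p$ therefore yields
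$$h_{x,p}'\le\theta-\big(p(\rho-\delta)+\lambda\big)h_{x,p}+(p\tau+\lambda)u_p+C\sum_{1\le i<p}u_i .$$
Integrate along a line of descent, starting from $h_{x,p}(0)=0$, and take the supremum. This gives
$$p(\rho-\delta-\tau)\,u_p\le\theta+C\sum_{1\le i<p}u_i .$$
Hence $u_1,\dots,u_4\le C$.

Let $J$ be one family's contribution to $J_e$, excluding its birth. The sum of the $p$-th powers of its absolute jumps has compensator $\int_e\varphi_p\,dt$, where
$$\varphi_p=(\rho+\delta)X_x+\tau\bar X+\lambda\sum_y\pi_y|X_y-X_x|^p .$$
Copy numbers are nonnegative integers, so each of $\varphi_2$, $\varphi_2^2$ and $\varphi_4$ is at most $C(X_x^4+\sum_y\pi_yX_y^4)$. Thus $\int J\,d\nu\le C$. Splitting $J$ into its compensator and a martingale gives
$$\int J^2d\nu\le2g\int\!\!\int_e\varphi_2^2\,dt\,d\nu+2\int\!\!\int_e\varphi_4\,dt\,d\nu\le C .$$
These two integrals are the mean and variance of the Poisson sum over families. ∎

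For a leaf $x$ put $Y_x=X_x(T)$. For a vertex $v$ with children $v',v''$ put $Y_v=(Y_{v'}+Y_{v''})/2$.

**Lemma 6.** *For the characters of Lemma 5, $\ \|Y_v-X_\circ\|_4^2\le CV_n\,a(t_v)^2$.*

*Proof.* By (1), $Y_v-X_\circ=\sum_ew_e\xi_e$. Here $w_e=1$ above $v$, $w_e=2^{-i}$ for edges in the $i$-th generation below $v$, and $w_e=0$ elsewhere. Let $a_e$ be the value of $a$ at the later end of $e$. The Burkholder–Davis–Gundy inequality and Lemma 5 give
$$\|Y_v-X_\circ\|_4^2\le C\Big\|\sum_ew_e^2a_e^2J_e\Big\|_2\le C\sum_ew_e^2a_e^2 .$$

The edges above $v$ contribute at most $a(t_v)^2\sum_{i\ge0}e^{-2\kappa fi}$ to the last sum.

Some leaf is within $\log_2n$ edges of the root, and all leaves are contemporaneous. So $S$ has height at most $g\log_2n$. Generation $i$ has at most $2^i$ edges, so the edges below $v$ contribute at most
$$a(t_v)^2\sum_{i\ge1}2^{-i}e^{2\kappa g\min(i,\log_2n)}\le CV_n\,a(t_v)^2. \qquad∎$$

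### 4.2 The algorithm

Let $r=\lceil8\log((4n)^4/\varepsilon)\rceil$ and divide the data into $r$ blocks. Sites are divided equally, discarding any remainder. Families are assigned to blocks independently and uniformly.

Maintain a collection of rooted trees, called *clusters*, starting with the $n$ leaves. Each cluster $U$ has a value $Y_U^j$ for each site or family $j$. For a leaf this is the observed value. While at least four clusters remain, do the following.

1. For distinct clusters $U_1,\dots,U_4$, let $\hat F(U_1,U_2;U_3,U_4)$ be the median over the blocks of
$$\sum_{j\text{ in the block}}(Y^j_{U_1}-Y^j_{U_3})(Y^j_{U_2}-Y^j_{U_4}).$$
2. Give the pair $U_1,U_2$ the score $\min_{U_3,U_4}\hat F(U_1,U_2;U_3,U_4)$.
3. Join a pair of highest score under a new root. The values of the new cluster are the averages of the values of the two old ones.

Finally, join the last three clusters at one vertex. The running time is polynomial in $n$ and the size of the data.

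### 4.3 Proof of (a)

A *pendant subtree* of $S^\circ$ is a component obtained by deleting an edge, rooted at the cut. For one character, define its value $Y_U$ by recursive averaging. For four disjoint pendant subtrees put
$$F=(Y_{U_1}-Y_{U_3})(Y_{U_2}-Y_{U_4}).$$
Let $\ell$ be the sum of $\mathbb E\xi_e^2$ over the central path of the quartet they form. Lemma 4 gives
$$\mathbb EF=\begin{cases}\ell&\text{if the quartet is }U_1U_2|U_3U_4,\\0&\text{if it is }U_1U_3|U_2U_4,\\-\ell&\text{if it is }U_1U_4|U_2U_3.\end{cases}\tag{2}$$

**Concentration.** Let $k=\lfloor m/r\rfloor$. In the site model, a block statistic is a sum of $k$ independent copies of $F$.

In the genome model, Poisson thinning splits a block into $k$ independent genome processes with gain rate $m/(rk)\in[1,2]$. Sign them. The block statistic is the conditional expectation, given the unsigned data, of the resulting sum of $k$ copies of $F$.

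In both cases the block statistics are independent, with mean $k\mathbb EF$ and variance at most $k\|F\|_2^2$. By Chebyshev's inequality, each deviates from its mean by more than $2\sqrt k\|F\|_2$ with probability at most $1/4$. By Hoeffding's inequality,
$$|\hat F/k-\mathbb EF|\le2\|F\|_2/\sqrt k \tag{3}$$
fails with probability at most $e^{-r/8}$. There are fewer than $4n$ pendant subtrees. So with probability at least $1-\varepsilon$, (3) holds for all quadruples at once. Assume that it does.

**Induction.** We show that the clusters are always pendant subtrees of $S^\circ$. Suppose this holds at some step with at least four clusters. Contract each cluster to a leaf, obtaining a tree $S'$. Let $v_*$ be a youngest internal vertex of $S'$, and put $a_*=a(t_{v_*})$.

A cluster $U$ is attached to some internal vertex $o$ of $S'$. It is either the clade of a child of $o$ or the complement of the clade of $o$. In both cases, $Y_U$ is a convex combination of values $Y_v$ such that the parent of $v$ is $o$ or an ancestor of $o$. All these $v$ satisfy $t_v\le t_{v_*}+g$.

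The term $X_\circ$ cancels in $F$. So Lemma 6 and Cauchy–Schwarz give $\|F\|_2\le CV_na_*^2$ for all current quadruples. If the constant in (a) is large enough, every error in (3) is therefore less than $\Delta/2$, where
$$\Delta=e^{-2\kappa g}a_*^2/K .$$

The two children of $v_*$ are roots of clusters, and these form a cherry of $S'$, that is, a pair of sibling leaves. The central path of every quartet containing this cherry includes the edge of $S$ above $v_*$. That edge has $\mathbb E\xi_e^2\ge\Delta$ by Lemmas 4 and 5. By (2), this pair has score greater than $k\Delta/2$.

If $U_1,U_2$ are not a cherry of $S'$, there are clusters $U_3,U_4$ giving the quartet $U_1U_3|U_2U_4$. By (2), the score of $U_1,U_2$ is then less than $k\Delta/2$.

So the algorithm joins a cherry of $S'$, which produces a pendant subtree. This completes the induction and proves (a). ∎

### 4.4 Proof of (b)

Let $n=2^h$, and let $S$ be a complete binary tree with all edges of duration $g$. There are $n!/2^{n-1}$ labelled topologies of this shape and only $2^{nm}$ data sets. Success probability $3/4$ requires $2^{nm}\ge\frac34\,n!/2^{n-1}$, so $m\ge c\log n$.

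For the second bound we reduce to broadcasting on trees, where this type of estimate is classical [14, 16]. Add $N$ ghosts that live throughout, and take independent fair initial states. Represent mutation as replacement by a fresh fair bit at rate $2\alpha$.

Trace the donor of every transfer into $S$ backwards in time. As $N\to\infty$ with $n$ fixed, with probability tending to one these ancestral lines avoid $S$, one another, and the ancestral line of the root. They then deliver independent fair bits.

The law of a site therefore converges to that of the symmetric $\pm1$ Markov chain on $S$ with correlation $\eta=e^{-\kappa g}$ across each edge. The data space is finite, so it suffices to prove the bound for this limit.

Consider a subtree with root spin $\sigma$, and put $L=\mathbb E[\sigma\mid\text{its leaves}]$. Given $\sigma$, its leaves have density $1+\sigma L$ relative to their marginal law.

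Let $A$ and $B$ be $\eta$ times the corresponding quantities for its two child subtrees. Then $L=(A+B)/(1+AB)$, and the leaf law has density $1+AB$ relative to the product of the two child marginals. Under that product law, $A$ and $B$ are independent and symmetric. Hence
$$\mathbb EL^2=\mathbb E_\otimes\frac{(A+B)^2}{1+AB}=\mathbb E_\otimes\frac{A^2+B^2-2A^2B^2}{1-A^2B^2}\le\mathbb EA^2+\mathbb EB^2 .$$
Since $2\eta^2=1/q$, the four subtrees rooted at depth two satisfy $\mathbb EL_i^2\le q^{-(h-2)}$.

Compare the arrangements $12|34$ and $13|24$ of these subtrees. Relative to the product of the four marginals, each leaf law has density
$$\sum_{\sigma\in\{\pm1\}^4}\mathbb P(\sigma)\prod_{i=1}^4(1+\sigma_iL_i)\ \ge\ 16\min_\sigma\mathbb P(\sigma)\ \ge\ c .$$
The difference of the two densities is a bounded linear combination of products of at least two distinct $L_i$. Since $|L_i|\le1$, the $\chi^2$-divergence between the two laws is at most $Cq^{-2h}=CV_n^{-2}$.

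Distinguishing them with probability $3/4$ requires total variation distance at least $1/2$ between the $m$-fold products. This forces $(1+CV_n^{-2})^m\ge2$, so $m\ge cV_n^2$. ∎

## 5. Proof of Theorem 3

We show that the law of the gene tree splits uniquely into two parts, according to whether any transfer occurred in the last epoch. Epochs can then be removed one at a time.

### 5.1 The regrafting operator

Trees here are rooted, binary and leaf-labelled. Fix a label set $Y$ of size $k\ge3$. A *short tree* is a tree on $Y$ minus one label. For a real function $G$ on short trees, define a function on trees $\Gamma$ with label set $Y$ by
$$(\Phi G)(\Gamma)=\sum_{x\text{ in a cherry of }\Gamma}G(\Gamma\setminus x).$$
Thus $\Phi$ attaches the missing label as the sibling of each leaf in turn.

Write $(A,B)$ for the tree whose two root subtrees, or *sides*, are $A$ and $B$. Put $G_B=G(\cdot\,,B)$, a function on the short trees of the label set $Y\setminus B$. For $|A|\ge3$,
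$$(\Phi G)(A,B)=(\Phi G_B)(A)+\sum_{x\text{ in a cherry of }B}G(A,B\setminus x). \tag{4}$$
The last sum is empty if $B$ is a single leaf.

**Lemma 7.** *$\Phi$ is injective.*

*Proof.* Suppose $\Phi G=0$. For $k=3$, any two of the three values of $G$ sum to zero, so $G=0$.

For $k\ge4$, suppose $G\ne0$, and let $B$ be a smallest side of a tree in its support. Then $|B|\le(k-1)/2$, so $|Y\setminus B|\ge3$. By minimality, the last sum in (4) vanishes. Hence $\Phi G_B=0$ with $G_B\ne0$, contradicting the induction hypothesis. ∎

The next lemma is the key step. Fix distinct $u,v\in Y$. Call $G$ *admissible* if $\Phi G$ is supported on trees having the cherry $\{u,v\}$.

**Lemma 8.** *If $k\ge5$, every admissible $G$ is zero.*

*Proof.* **Step 1.** For any $k\ge3$, we claim that a nonzero admissible $G$ is nonzero on some tree that misses $u$ or $v$.

Suppose not. Choose $\Gamma'$ in the support to maximize the number $d$ of edges between $u$ and the last common ancestor of $u$ and $v$. Attach its missing label $x$ as the sibling of $u$. The resulting tree $\Gamma$ lacks the cherry $\{u,v\}$, so $(\Phi G)(\Gamma)=0$.

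In this sum, deleting $u$ or $v$ contributes zero by assumption. Deleting a cherry leaf other than $u,v,x$ leaves $d+1$ edges on the path in question, and so also contributes zero. Therefore $G(\Gamma')=0$, a contradiction.

**Step 2: three and four labels.** For $Y=\{u,v,x\}$, admissibility says that
$$G(ux)=G(vx)=-G(uv).$$

Let $Y=\{u,v,x,y\}$. By (4) and Lemma 7, $G_u=G_v=0$, while $G_x$ and $G_y$ are admissible. The equation at the tree $((vx),(uy))$ reads $G((vx)y)+G((uy)x)=0$. So for some number $\gamma$,
$$G((ux)y)=G((vx)y)=\gamma,\qquad G((uy)x)=G((vy)x)=-\gamma,\qquad G((xy)u)=0, \tag{5}$$
and $G=0$ if $\gamma=0$.

**Step 3: reduction to five or six labels.** Let $k\ge5$, assume the lemma for sizes from 5 to $k-1$, and let $G\ne0$ be admissible. Call a side *pure* if it contains exactly one of $u,v$, and *neutral* if it contains neither.

Let $B$ be a smallest pure or neutral side of a tree in the support of $G$, and put $b=|B|$. By Step 1, such a side exists and $b\le(k-1)/2$. For any such $B$, the last sum in (4) vanishes by minimality.

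If $B$ were pure, no tree $(A,B)$ would have the cherry $\{u,v\}$, and Lemma 7 would give $G_B=0$. Therefore
$$\text{every pure side in the support has more than }b\text{ leaves.} \tag{6}$$

So $B$ is neutral, and $G_B$ is nonzero and admissible. By induction, $k-b\le4$. Step 1 applied to $G_B$ produces a pure side with $k-b-1$ leaves. By (6), $b<k-b-1\le3$. Since $k\ge5$, this forces $k-b=4$ and $b\in\{1,2\}$.

Write $Y\setminus B=\{u,v,x,y\}$. Then $G_B$ has the form (5) with $\gamma\ne0$.

**Step 4.** Form $B^+$ by attaching $v$ as the sibling of a leaf $z$ of $B$. Since $b\le2$, its only cherry is $\{v,z\}$. Apply (4) to $(A,B^+)$, where $A$ is a tree on $\{u,x,y\}$. The side $B^+\setminus z$ is pure of size $b$, so it contributes nothing by (6). Thus $(\Phi G_{B^+})(A)=-G_B(A)$. By (5), the three equations are
$$G_{B^+}(uy)+G_{B^+}(xy)=-\gamma,$$
$$G_{B^+}(ux)+G_{B^+}(xy)=\gamma,$$
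$$G_{B^+}(ux)+G_{B^+}(uy)=0 .$$
Hence $G((ux),B^+)=\gamma\ne0$. The side $(ux)$ is pure, so (6) rules out $b=2$.

This leaves $b=1$ and $k=5$. The same computation then applies to every ordering $x,y,z$ of the labels other than $u,v$, and also with $u$ and $v$ interchanged. Put $\gamma(x,y,z)=G_z((ux)y)=G_z((vx)y)$. We obtain
$$\gamma(x,y,z)=G((ux),(vz))=G((vx),(uz)).$$
Thus $\gamma(x,y,z)=\gamma(z,y,x)$, whereas (5) gives $\gamma(x,y,z)=-\gamma(y,x,z)$. A cyclic permutation of the arguments therefore changes the sign of $\gamma$. Applying it three times gives $\gamma=0$, a contradiction. ∎

We also need one observation for $k=4$. The three ways of attaching a missing label give the three unrooted quartets once each. Hence
$$\Phi G\text{ gives equal total mass to the three unrooted quartets.} \tag{7}$$
Together with Lemma 8, this gives:

(∗) *For $k\ge4$, no nonzero nonnegative function supported on the trees with a given cherry lies in the image of $\Phi$.*

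Let $M$ be a nonempty set of disjoint pairs of labels. Call a nonnegative function *$M$-full* if its support is exactly the set of trees in which every pair of $M$ is a cherry.

**Lemma 9.** *Let $k\ge5$. If $Q$ is $M$-full, $Q'$ is $M'$-full and $Q-Q'=\Phi G$, then $G=0$ and $M=M'$.*

*Proof.* If $M$ and $M'$ share a pair, Lemma 8 gives $G=0$. Then $Q$ and $Q'$ have the same support, so $M=M'$. Suppose instead that they share no pair. By (4), for every label $z$,
$$Q(\cdot\,,z)-Q'(\cdot\,,z)=\Phi G_z. \tag{8}$$

Suppose some $z$ is covered by $M'$ but not by $M$. Then $Q'(\cdot\,,z)=0$, and $Q(\cdot\,,z)$ is $M$-full on at least four labels. This contradicts (∗). By symmetry, $M$ and $M'$ cover the same labels, of which there are at least four.

Use (8) to remove the uncovered labels one at a time. We may then assume that $M$ and $M'$ are perfect matchings.

If four labels remain, $Q$ and $Q'$ are concentrated on different quartets, contradicting (7).

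If at least six remain, the left side of (8) vanishes for every $z$, so $G_z=0$ by Lemma 7. For a pair $B\in M$, equation (4) now gives
$$\Phi G_B=Q(\cdot\,,B)-Q'(\cdot\,,B)=Q(\cdot\,,B).$$
The right side is $(M\setminus\{B\})$-full on at least four labels, again contradicting (∗). ∎

### 5.2 Proof of (a)

The topology of the genealogy of the current gene copies is a Markov chain forward in time. A speciation replaces a leaf by a cherry. A transfer from $y$ to $x$ deletes $x$ and reattaches it as the sibling of $y$.

Consider an epoch with $k$ lineages. Let $Q$ and $P$ be the laws of the topology at its start and end. Let $s_x>0$ be the expected number of transfers into $x$, and put $s=\sum_xs_x$.

Every topology can be built by $k-1$ successive transfers, each adding a new leaf beside one already placed. So $P$ has full support. Applying this to the preceding epoch shows that $Q$ is $M$-full, where $M$ is the set of sister pairs created at the start of the present epoch.

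Conditioning on the last transfer of the epoch gives
$$P=e^{-s}Q+\Phi G. \tag{9}$$
Here $G\ge0$, and its total mass on the trees missing $x$ is
$$\frac{1-e^{-s}}{k-1}\cdot\frac{s_x}{s}. \tag{10}$$

Suppose two parameter sets give the same $P$, with $k\ge5$. Then
$$e^{-s}Q-e^{-s'}Q'=\Phi(G'-G).$$
Lemma 9 gives $M=M'$ and $G=G'$. Comparing total masses gives $s=s'$, and hence $Q=Q'$. By (10), $s_x=s'_x$ for all $x$.

Collapse the cherries of $M$. The two parameter sets then have the same lineages in the preceding epoch, and the same law at its end. Starting from the present, repeat this step until three or four lineages remain. The subtrees below them are now determined.

If three remain, this determines $S^\circ$. If four remain, $Q$ has a forced cherry and is therefore concentrated on the species quartet. By (7) and (9), that quartet is the unique most probable one under $P$. This proves (a). ∎

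### 5.3 Proof of (b)

Unrooted topologies also form a Markov chain. With equal rates, an epoch with $k\ge4$ lineages acts by $P=Qe^{sL_k}$, where the generator $L_k$ depends only on $k$.

Suppose $Qe^{sL_k}=Q'e^{s'L_k}$ with $s'>s$. Matrix exponentials are invertible, so $Q=Q'e^{(s'-s)L_k}$. The right side has full support, while $Q$ has a forced cherry. This is impossible. By symmetry $s=s'$, and so $Q=Q'$.

If $Q$ is a point mass, the preceding epoch has at most three lineages, and the tree carrying $Q$ is the species topology on the $k$ lineages. Otherwise the preceding epoch has at least four lineages, and $M$ is exactly the set of pairs that are cherries $Q$-almost surely. Collapse these pairs and repeat. ∎

### 5.4 Proof of (c)

Take an epoch with three lineages, species tree $((xy)z)$, and
$$(s_x,s_y,s_z)=\big(\tfrac16,\tfrac16,\tfrac23\big)\log5 .$$
At its end, the cherry $\{x,y\}$ has probability $\frac15+\frac45\cdot\frac16=\frac13$. By symmetry, the other two cherries also have probability $\frac13$.

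Now let all three lineages split simultaneously, and fix the subsequent history and rates. Permuting the roles of $x,y,z$ before that time gives three different rooted species trees with the same gene-tree law. ∎

**Consistency.** Parts (a) and (b) yield consistent estimators from $m$ independent gene trees. Cover the parameter space by a sequence of compact sets, each with a single species topology. Output the topology of the first set that contains a law within $m^{-1/3}$ of the empirical law. Almost surely, for all large $m$, this is the first set containing the true law. Its topology is $S^\circ$ by identifiability.

## 6. What remains open

Theorem 3 does not settle the case of [7] in which the gene trees are unrooted and contemporaneous rates also differ. Nor does it give an efficient estimator.

Theorems 1 and 2 require contemporaneous lineages to share the same $\kappa$ and the same donor pool. They do not cover preferential transfer between relatives. They also do not cover the model of [2], where copy numbers are capped at one and the drift is nonlinear. The polynomial lower bound in Theorem 2(b) uses ghosts, and I have not proved it for completely sampled histories.
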